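# QCD Corrections to the Lower Bound on Radiative Flavor Changing Top Quark Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gluonic dipole operator that mediates $t\to qg$ also produces isolated photons. Apart from light quark loop insertions, this contribution to $t\to q\gamma$ has been known only at order $\alpha\alpha_s$. We compute the quark, antiquark and gluon spectra in $t\to qg$ at next-to-leading order with full color dependence. From them we obtain in closed form every logarithm of the isolation angle in the $t\to q\gamma$ spectrum at order $\alpha\alpha_s^2$. For narrow cones, the cone dependence of the rate is then complete at this order. This gives a lower bound on $\Gamma(t\to q\gamma)/\Gamma(t\to qg)$ that includes its first QCD correction and holds for arbitrary complex dipole couplings, fine-tuned or not. For representative cuts the new terms lower the minimal ratio by 8–10%. The cone-independent constant at order $\alpha\alpha_s^2$ is not computed, and the bound is formulated so that it cancels.

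## I. INTRODUCTION

Flavor changing neutral current (FCNC) decays of the top quark are unobservably rare in the standard model, so a signal in $t\to qg$ or $t\to q\gamma$, with $q=u,c$, would establish new physics [1]. The two modes are linked, because the quarks in $t\to qg$ radiate photons.

Their next-to-leading order (NLO) QCD corrections, including operator mixing, were obtained in [2–4] and extended to a general dimension-six analysis in [5]. Drobnak, Fajfer and Kamenik [3] included cuts on the photon energy and on the photon–jet angle. They argued that a $t\to qg$ signal implies a natural lower bound on the $t\to q\gamma$ rate, outside a fine-tuned region of couplings. That bound rests on the square of the gluonic operator, which enters these calculations only through the tree-level process $t\to qg\gamma$.

The analogous decay $\bar B\to X_s\gamma$ has been studied further. The square of the photonic operator and its interference with the gluonic one are known at order $\alpha\alpha_s^2$ [6,7], and the former partly beyond [8]. For the square of the gluonic operator, the leading collinear logarithms were summed in [9]. The light quark loop terms of order $\alpha\alpha_s^2$ were computed by Ferroglia and Haisch [10] (see also [11]). Ref. [10] pointed out that all collinear terms of this order should follow from a fragmentation formula, and left their calculation open. We have not found the required hard functions in the literature, and we derive them here.

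We first define the observable and reduce the bound to a fragmentation problem. Next we compute the parton spectra in $t\to qg$. We then obtain the photon spectrum and the bound, and close with numerical values.

## II. FRAMEWORK

Following the notation of [3], we take
$$
\mathcal L_{\rm eff}=\frac{v}{\Lambda^2}\Big[b^\gamma\, eA_{\mu\nu}\,\bar q_L\sigma^{\mu\nu}t_R+b^g\, g_sG^a_{\mu\nu}\,\bar q_L\sigma^{\mu\nu}T^at_R\Big]+{\rm h.c.}\tag{1}
$$
The light quarks are massless, four-fermion operators are neglected, and we work to first order in $\alpha$. Operators of opposite chirality add incoherently to both rates, so the bounds below also hold in their presence.

We use units $m_t=1$ and set $\mu=m_t$ unless stated otherwise. We write
$$
a=\frac{\alpha_s}{2\pi},\quad \bar x=1-x,\quad C_1=\frac{C_A}{2},\quad C_2=C_F-\frac{C_A}{2},\quad \zeta_2=\frac{\pi^2}{6}.
$$
With $Q=2/3$ and $n_f=5$, we also define $\eta=2\sum_fQ_f^2/Q^2=11/2$. The lowest order splitting functions are $P_{qq}=C_F[p]_+$, $P_{gq}=C_FP$, $P_{qg}=T_Rp_{qg}$ and, for $x<1$, $P_{gg}=C_Ap_{gg}$, where
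$$
p=\frac{1+x^2}{\bar x},\quad P=\frac{1+\bar x^2}{x},\quad p_{qg}=x^2+\bar x^2,\quad p_{gg}=\frac{2}{x\bar x}-4+2x\bar x .
$$

As in [3], cuts are imposed in the top rest frame. We require $z=2E_\gamma/m_t>z_0$. To keep the rate infrared safe at higher orders we use smooth cone isolation [12]. For every $\theta<R$, the hadronic energy within an angle $\theta$ of the photon must be below
$$\varepsilon E_\gamma\Big(\frac{1-\cos\theta}{1-\cos R}\Big)^n .$$
The angular variable of [3] is $\delta r=1-\cos R$, and we put $L=\ln(2/\delta r)$.

At any order in $\alpha_s$ the two rates have the form
$$
\begin{aligned}
\Gamma^\gamma&=\frac{v^2}{\Lambda^4}\Big[|b^\gamma|^2\Gamma_b+2\,{\rm Re}\big(b^{\gamma*}b^g\,\Gamma_\times\big)+|b^g|^2\Gamma_g\Big],\\
\Gamma(t\to qg)&=\frac{v^2}{\Lambda^4}|b^g|^2\Gamma_h .
\end{aligned}\tag{2}
$$
Here $\Gamma_b=O(\alpha)$ and $\Gamma_h=O(\alpha_s)$, while $\Gamma_\times$ and $\Gamma_g$ are $O(\alpha\alpha_s)$. Completing the square in $b^\gamma$ gives
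$$
\frac{\Gamma^\gamma}{\Gamma(t\to qg)}\ \ge\ \mathcal R\equiv\frac{1}{\Gamma_h}\Big(\Gamma_g-\frac{|\Gamma_\times|^2}{\Gamma_b}\Big),\tag{3}
$$
with equality at $b^\gamma=-b^g\Gamma_\times/\Gamma_b$. The subtracted term is of relative order $\alpha_s$. Tuning $b^\gamma$ therefore cannot remove the leading contribution.

To go beyond this order we use the narrow cone factorization theorem of [13] (see also [14]). Up to powers of $R$, it states that
$$
\frac{2\pi}{\alpha}\,\frac{1}{\Gamma(t\to qg)}\frac{d\Gamma^\gamma}{dz}=H_\gamma(z)+\sum_i\int_z^1\frac{dx}{x}\,H_i(x)\,F_i\Big(\frac zx,\ell\Big),\tag{4}
$$
where $\ell=\ln(\mu^2/E_\gamma^2R^2)$ equals $L-2\ln z$ at $\mu=m_t$. The three ingredients are:

- $H_\gamma$, the direct photon term, which is independent of the isolation.
- $H_i(x)$, the $\overline{\rm MS}$ spectrum of parton $i$ in $x=2E_i/m_t$, normalized to $\Gamma(t\to qg)$.
- $F_i$, the process-independent cone fragmentation functions, which depend on $R$ only through $\ell$.

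At first order in $\alpha$, the coupling $b^\gamma$ appears only in $H_\gamma$. Hence $\Gamma_b$ and $\Gamma_\times$ are independent of $R$ at leading power. The whole $R$ dependence of $\mathcal R$ comes from the sum in (4), and the missing input is $H_i$ at order $a$.

## III. $t\to qg$ DECAY

### A. Tree level expressions

For $t(p_t)\to q(p)\,g(k_1)\,g(k_2)$ we define $s=2k_1\cdot k_2$ and $s_i=2p\cdot k_i$, so that $s+s_1+s_2=1$. The energy fractions are $x_q=1-s$, $x_1=1-s_2$ and $x_2=1-s_1$.

It is convenient to use second order equations for the fermions [15]. We absorb $g_s$ into the gluon field and write $\Pi_\mu=i\partial_\mu+G_\mu$ and $\Phi=\frac12\sigma^{\mu\nu}G_{\mu\nu}P_R$. The Dirac and Yang–Mills equations imply
$$
(\Pi^2-1+\Phi)\,t_R=0,\qquad \bar q_L(\Pi^2+\Phi)=0,\qquad [\Pi^\mu,[\Pi_\mu,\Phi]]+\tfrac12\sigma^{\mu\nu}[G_{\mu\nu},\Phi]=0 .
$$
Tree amplitudes follow by evaluating $\bar q_L\Phi\, t_R$ on the iterative solutions of these equations.

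An outgoing gluon with polarization $\epsilon_i$ contributes $\phi_i=-\not{k}_i\not{\epsilon}_iP_R$ to $\Phi$. This equals $-\sqrt2\,|i\rangle\langle i|$ for negative helicity and vanishes for positive helicity. Our conventions are $\langle ij\rangle[ji]=2k_i\cdot k_j$ and $|t\rangle=P_Ru(p_t)$, and squared amplitudes are summed over the top spin. The Born amplitude $\langle p|\phi|t\rangle$ has square 2.

With two gluons, the coefficient of $T^{a_1}T^{a_2}$ is
$$
A_{12}=\langle p|\Big\{-\frac{(2\epsilon_1\!\cdot p+\phi_1)\phi_2}{s_1}+\frac{\phi_1(2\epsilon_2\!\cdot p_t+\phi_2)}{x_2}+\frac{2\epsilon_1\!\cdot k_2\,\phi_2-2\epsilon_2\!\cdot k_1\,\phi_1-[\phi_1,\phi_2]}{s}\Big\}|t\rangle .\tag{5}
$$
The last term cancels in the symmetric sum, which becomes $A_{12}+A_{21}=B_{12}+B_{21}$ with
$$
B_{12}=\langle p|\Big\{-\frac{(2\epsilon_1\!\cdot p+\phi_1)\phi_2}{s_1}+\frac{\phi_2(2\epsilon_1\!\cdot p_t+\phi_1)}{x_1}\Big\}|t\rangle .\tag{6}
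$$
Up to couplings, $B_{12}$ is also the $b^g$ amplitude for $t\to q\,\gamma(k_1)\,g(k_2)$.

We take $p$ as the reference momentum and define $u=\langle2t\rangle/[1p]$ and $w=\langle1t\rangle/[2p]$. The nonvanishing helicity configurations are
$$
\begin{gathered}
A_{12}^{--}=-2\langle12\rangle\Big[u+\frac{s_2}{s\,x_2}(u+w)\Big],\qquad B_{12}^{--}=-2\langle12\rangle\Big[u+\frac{s_2}{x_1}(u+w)\Big],\\
|A_{12}^{+-}|^2=\frac{4s_2^2x_2}{s\,s_1},\qquad |A_{12}^{-+}|^2=\frac{4s_1^2s_2x_1}{s\,x_2^2},\qquad |B_{12}^{+-}|^2=\frac{4s\,s_2^2x_2}{s_1x_1^2}.
\end{gathered}\tag{7}
$$
Momentum conservation gives $u+w=-[p|\not{p}_t|t\rangle/([1p][2p])$. The spin sums are therefore
$$
|u|^2=\frac{x_2}{s_1},\qquad |w|^2=\frac{x_1}{s_2},\qquad |u+w|^2=\frac{x_q}{s_1s_2},\qquad {\rm Re}\,uw^*=1 .
$$

Let $K$, $S$ and $I$ be one quarter of the helicity sums of $|A_{12}|^2$, $|B_{12}|^2$ and $2\,{\rm Re}\,B_{12}B_{21}^*$, respectively. Then
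$$
\begin{aligned}
K&=\frac{1+x_q^2}{s\,s_1}+\frac{2+2s+s^2}{s\,x_2}-\frac{2}{x_2^2}-\frac{4-2s_1x_2}{s}+1-3s-4s_1,\\
S&=\frac{s\,[1+s_2^2-s_1x_1(2x_1-1)]}{s_1x_1^2},\qquad I=-2s\Big(1+\frac{2}{x_1x_2}\Big).
\end{aligned}\tag{8}
$$
The two- and three-body phase spaces are $1/8\pi$ and $ds_1ds_2/128\pi^3$. Summing over colors, we find relative to the Born width $\Gamma_0$
$$
\frac{d\Gamma_{qgg}}{\Gamma_0}=\frac a2\Big[C_1(K+K')+C_2(S+S'+I)\Big]ds_1ds_2,\tag{9}
$$
where a prime denotes $1\leftrightarrow2$.

For $t\to q(p)\,q'(k_1)\,\bar q'(k_2)$ with a left-handed $q'$, the color-stripped amplitude is $2\langle p1\rangle\langle1t\rangle[12]/s$ up to a phase. The other helicity follows from $1\leftrightarrow2$.

For $q'=q$ the left-handed amplitude must be antisymmetrized in $p\leftrightarrow k_1$. The interference follows from the relation ${\rm Re}\,uw^*=1$ with $p$ and $k_2$ exchanged. For each flavor we obtain
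$$
\frac{d\Gamma_{qq'\bar q'}}{\Gamma_0}=a\Big[T_R\,\frac{x_q-2s_1s_2}{s}+\delta_{qq'}\,C_2\,s_1\Big]ds_1ds_2 .\tag{10}
$$
The last term includes the symmetry factor for identical quarks.

### B. Bremsstrahlung contributions

For $0<x<1$ only real emission contributes, and its only singularities are collinear. We integrate (9) and (10) in four dimensions with each singular invariant larger than a cutoff $\delta\to0$.

Below the cutoff, the rate in $d=4-2\epsilon$ dimensions factorizes. It is proportional to
$$\int_0^\delta ds'\,s'^{-1-\epsilon}(x\bar x)^{-\epsilon}\,(P_{ij}-\epsilon\tilde P_{ij}).$$
After $\overline{\rm MS}$ subtraction this region contributes
$$
a\big[P_{ij}(x)\ln(\delta x\bar x)+\tilde P_{ij}(x)\big],\tag{11}
$$
with $\tilde P_{qq}=C_F\bar x$, $\tilde P_{gq}=C_Fx$, $\tilde P_{qg}=2T_Rx\bar x$ and $\tilde P_{gg}=0$.

At fixed $x_q=x$, the variable $s_1$ runs from 0 to $x$, and
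$$
\begin{aligned}
\int K&=p\ln\frac x\delta+\kappa_1,\qquad\qquad \int I=\frac{8\bar x\ln\bar x}{1+\bar x}-2x\bar x,\\
\int S&=p\ln\frac x\delta+\Big(\frac2{\bar x}-2-\bar x\Big)\ln\bar x-\frac{2x}{\bar x}-2x\bar x,
\end{aligned}\tag{12}
$$
with $\kappa_1$ given in (14). The primed terms have the same integrals.

The first term of (10) contributes $T_Rx^2(3-x)/(3\bar x)$ per flavor to the spectrum of $q(p)$. The second contributes $C_2x^2$ to the quark spectrum and $C_2x\bar x$ to the antiquark spectrum. After adding (11) the cutoff cancels, and $H_q-H_{\bar q}=a\,h_q$ for $x<1$, where
$$
h_q=C_F\big[p\ln(x^2\bar x)+\bar x\big]+C_1\kappa_1+C_2\kappa_2+n_fT_R\,\kappa_f\tag{13}
$$
and
$$
\begin{aligned}
\kappa_1&=-\Big(\frac2{\bar x}+2+\bar x\Big)\ln\bar x-\frac{x(17+2\bar x+5\bar x^2)}{3\bar x},\\
\kappa_2&=\Big(\frac2{\bar x}+2-\bar x-\frac4{1+\bar x}\Big)\ln\bar x-\frac{2x}{\bar x}+5x^2-4x,\qquad \kappa_f=\frac{x^2(3-x)}{3\bar x}.
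\end{aligned}\tag{14}
$$
The function $\kappa_f$ already appears in [10].

At fixed $x_1=x$, the first term of (10) equals $T_R(p_{qg}/s+1-2x)$. Each secondary quark or antiquark therefore has the spectrum $aT_Rh_s$, with
$$
h_s=p_{qg}\ln(x^2\bar x)+3x-4x^2 .\tag{15}
$$

The gluon spectrum needs the following integrals over $s_1$ at fixed $x_1=x$:
$$
\begin{aligned}
\int K&=(p_{gg}+P)\ln\frac x\delta+p\ln\bar x-\frac{2x}{\bar x}-x-\frac{x^2}2,\\
\int K'&=p_{gg}\ln\frac x\delta-\frac3{2\bar x}-\frac2x+\frac72-3x+\frac{5x^2}2,\\
\int S&=P\Big(\ln\frac x\delta-1\Big)+\frac x2-x^2,\qquad \int I=-\frac{4\bar x}{x}\ln\bar x-4-x^2,\\
\int S'&=-\Big(\frac2{\bar x}+1+x\Big)\ln\bar x-\frac{7x}{2\bar x}+\frac x2-x^2 .
\end{aligned}\tag{16}
$$
Counting both gluons and adding (11), we obtain $H_g=a\,h_g$ for $x<1$, with
$$
\begin{aligned}
h_g={}&(C_Ap_{gg}+C_FP)\ln(x^2\bar x)+C_F\Big(x-\frac2x-\frac7{2\bar x}\Big)+C_1\Big[p\ln\bar x+\frac{11}2-4x+2x^2\Big]\\
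&+C_2\Big[\frac32-3x^2-\Big(\frac2{\bar x}+\frac4x-3+x\Big)\ln\bar x\Big].
\end{aligned}\tag{17}
$$

### C. Virtual corrections

Virtual and unresolved real corrections contribute only to the $\delta(\bar x)$ terms of $H_q$ and $H_g$. These two coefficients are fixed by flavor and energy conservation:
$$
\int_0^1(H_q-H_{\bar q})\,dx=1,\qquad \sum_i\int_0^1xH_i\,dx=2 .
$$
Both sum rules hold event by event in $d$ dimensions, and the $\overline{\rm MS}$ counterterms preserve them. The complete NLO spectra are thus
$$
\begin{aligned}
H_q&=\delta(\bar x)+a[h_q]_++H_{\bar q}, & H_{\bar q}&=a\,(T_Rh_s+C_2\,x\bar x),\\
xH_g&=(1-aM)\,\delta(\bar x)+a[xh_g]_+,\quad & H_{q'}&=H_{\bar q'}=aT_Rh_s\quad(q'\ne q).
\end{aligned}\tag{18}
$$
Here
$$
\begin{aligned}
M&=\int_0^1\big(2n_fT_R\,xh_s+2C_2x^2\bar x-\bar xh_q\big)dx\\
&=C_F\Big(\frac{119}{36}+2\zeta_2\Big)+C_A\Big(\frac13-\zeta_2\Big)-2n_fT_R .
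\end{aligned}
$$

We can crosscheck (18) against the known one-loop amplitude, which has not been used so far. In the basis $[1/\bar x]_+$, $[\ln\bar x/\bar x]_+$, the coefficients of $a\,\delta(\bar x)$ in $H_q$ and $H_g$ are
$$
\begin{aligned}
d_q&=C_F\Big(2\zeta_2-\frac{14}3\Big)+C_A\Big(\zeta_2-\frac{133}{36}\Big)+\frac89n_fT_R,\\
d_g&=-C_F\Big(2\zeta_2+\frac76\Big)+C_A\Big(5\zeta_2-\frac{89}{12}\Big)+2n_fT_R .
\end{aligned}\tag{19}
$$
Factorization at $x\to1$ expresses each as the sum of a common hard constant $h$, the constant of the recoiling jet, and a soft constant. The jet constants are [16]
$$j_q=C_F\Big(\frac72-3\zeta_2\Big),\qquad j_g=C_A\Big(\frac{67}{18}-3\zeta_2\Big)-\frac{10}9n_fT_R .$$

The $tg$ and $tq$ dipoles have color weights $C_1$ and $C_2$. The dipole containing the recoiling jet gives the soft integral $2e^{\gamma_E\epsilon}\Gamma(\epsilon)\,\bar x^{-1-2\epsilon}$, whose finite $\delta(\bar x)$ term is $-\zeta_2/2$. The other dipole gives the opposite sign. We must therefore have
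$$
d_q=h+j_g+\tfrac12(C_F-C_A)\zeta_2,\qquad d_g=h+j_q-\tfrac12(C_F-C_A)\zeta_2 .
$$
The two equations indeed give the same $h$ for every color factor. For three colors,
$$h=n_f+\frac{31\pi^2}{12}-\frac{1025}{36}.$$

Independently, $h$ is the finite virtual correction minus the correction to the total width. Eqs. (3) and (7) of [2] give for this difference
$$
\frac13\Big(\frac{55\pi^2}{12}-23\Big)-\frac{749-38\pi^2-36n_f}{36},
$$
in exact agreement.

## IV. $t\to q\gamma$ DECAY

### A. Tree level expressions

By (6), the $|b^g|^2$ contribution is $d\Gamma^\gamma/\Gamma_0=(\alpha Q^2/2\pi)\,S\,ds_1dz$ with $x_1=z$. For a narrow cone the quark lies outside it when $s_1>z\bar z\,\delta r/2$. Using (16), the spectrum in units of $\alpha Q^2/2\pi$ is
$$
\sigma_0=P(z)\,(L-\ln\bar z-1)+\frac z2-z^2+f_{\rm in}(z).\tag{20}
$$
The last term accounts for soft quarks allowed inside the cone [13]:
$$
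f_{\rm in}(z)=\frac{P(z)}{n}\ln\frac{\varepsilon z}{\bar z}\;\theta(\varepsilon z-\bar z).
$$
Its integral is $O(\varepsilon)$. Without it, the integral of (20) reproduces the small $\delta r$ limit of $\Gamma_g^\gamma$ in [3], including the constant term.

### B. QCD corrections

At lowest order $F_g=0$, and a quark or antiquark of charge $Q_i$ has [13]
$$
F_i=Q_i^2\,(P\ell+f+f_{\rm in}),\qquad f(z)=-2P(z)\ln\bar z-z .\tag{21}
$$
The functions $F_i$ obey the inhomogeneous timelike evolution equation
$$
\frac{dF_j}{d\ln\mu^2}=P_{\gamma j}+a\sum_iP_{ij}\otimes F_i+O(a^2),\tag{22}
$$
where the convolution is taken at fixed $\ell$. The photon kernels are $P_{\gamma i}=Q_i^2(P+aC_F\,p_{\gamma q})$ for quarks and $P_{\gamma g}=aQ^2\eta\,T_R\,p_{\gamma g}$ for gluons. With $l_0=\ln z$ and $l_1=\ln\bar z$, the two-loop terms are [17]
$$
\begin{aligned}
p_{\gamma q}&=\frac{9z-1}2+\Big(\frac z2-8\Big)l_0+2zl_1+\Big(1-\frac z2\Big)l_0^2+P\big[l_1^2+4l_0l_1+8\,{\rm Li}_2(\bar z)-8\zeta_2\big],\\
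p_{\gamma g}&=\frac{46}{9z}-2+6z-\frac{82}9z^2+\Big(\frac8{3z}+5+7z+\frac83z^2\Big)l_0+(1+z)\,l_0^2 .
\end{aligned}
$$

Define $\hat P=C_F[p]_++\eta\,T_R\,p_{qg}$. Integrating (22), the order $a$ term of $(F_q+F_g)/Q^2$ is
$$
\tfrac12\ell^2\,\hat P\otimes P+\ell\big[C_F\,p_{\gamma q}+\eta\,T_R\,p_{\gamma g}+\hat P\otimes(f+f_{\rm in})\big],\tag{23}
$$
up to a term independent of $\ell$.

The only other $R$ dependent term of this order in (4) combines the NLO spectra (18) with (21). In the same units it is
$$
\ell\,\big([h_q]_++2C_2\,x\bar x+\eta\,T_R\,h_s\big)\otimes P .\tag{24}
$$

We now substitute $\ell=L-2l_0$. The correction to $\sigma_0$ becomes $a(\sigma_2L^2+\sigma_1L)$ plus terms independent of $R$, where
$$
\begin{aligned}
\sigma_2&=\tfrac12\big(C_FV_F+\eta\,T_RV_s\big),\\
\sigma_1&=C_FU_F+C_1U_1+C_2U_2+n_fT_RU_f+\eta\,T_RU_s+\hat P\otimes f_{\rm in}.
\end{aligned}\tag{25}
$$
The coefficient functions are defined by
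$$
\begin{aligned}
V_F&=[p]_+\otimes P, & V_s&=p_{qg}\otimes P,\\
U_F&=X_F+p_{\gamma q}-2l_0V_F, & U_s&=X_s+p_{\gamma g}-2l_0V_s,\\
X_F&=[p]_+\otimes f+[p\ln(x^2\bar x)+\bar x]_+\otimes P,\quad & X_s&=p_{qg}\otimes f+h_s\otimes P,\\
U_{1,f}&=[\kappa_{1,f}]_+\otimes P, & U_2&=([\kappa_2]_++2x\bar x)\otimes P .
\end{aligned}
$$

The plus distributions are removed using
$$
([\kappa]_+\otimes g)(z)=\int_z^1dx\,\kappa(x)\Big[\frac{g(z/x)}x-g(z)\Big]-g(z)\int_0^z dx\,\kappa(x).
$$
For $g=P$ the bracket equals $\bar x\,[(z-2)/x+z/x^2]$. Every integrand is then a rational function times at most one logarithm. With
$$
D=\zeta_2-{\rm Li}_2(z),\qquad Y=\int_z^1\frac{\ln\bar x}{2-x}\,dx=l_1\ln(2-z)+{\rm Li}_2(-\bar z),
$$
the intermediate functions are
$$
\begin{aligned}
X_F&=P\Big[8\zeta_2-8\,{\rm Li}_2(\bar z)-3l_1^2-\frac32l_1\Big]+(2-z)(l_0^2-D)+(12-z)l_0-\Big(2+\frac{3z}2\Big)l_1-\frac32-\frac{19z}4,\\
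X_s&=-V_s\,l_1+2(1+z)\big[l_0^2-{\rm Li}_2(\bar z)\big]-\Big(6+12z+\frac{16}3z^2\Big)l_0-\frac4z-\frac{10}3-\frac{5z}3+9z^2 .
\end{aligned}
$$
Our main analytical result is (25), with
$$
\begin{aligned}
V_F&=2Pl_1+(2-z)\,l_0+2-\frac z2,\\
V_s&=2(1+z)\,l_0+\frac4{3z}+1-z-\frac43z^2,\\
U_F&=-\Big(V_F+\frac32P\Big)l_1-(2-z)\Big[{\rm Li}_2(\bar z)+\frac12l_0^2\Big]+\frac z2l_0-2-\frac z4,\\
U_1&=-P\Big(l_1^2+\frac{49}6l_1\Big)+(z-10)D+3zl_0+\Big(\frac{17}2z-6\Big)l_1+\frac{59}{18}-\frac{341}{36}z-\frac{10}9z^2,\\
U_2&=P\Big(l_1^2-\frac{l_1}2+\frac13-2\zeta_2\Big)+2\bar zD-\Big(\frac8z-4+z\Big)Y+5zl_0-\frac32zl_1+\frac52-\frac34z-2z^2,\\
U_f&=\frac23Pl_1+\frac{5+5z-2z^2}9,\\
U_s&=-V_s\,l_1-(1+z)\big[2\,{\rm Li}_2(\bar z)+l_0^2+3l_0\big]+\frac{10}{9z}-\frac{16}3+\frac{13}3z-\frac{z^2}9 .
\end{aligned}\tag{26}
$$

We have checked (26) in two ways. First, the moments $\int_0^1zU\,dz$ can be computed either from (26) or as products of Mellin moments, without performing any convolution. For $U_F,U_1,U_2,U_f,U_s$ both methods give
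$$
-\frac{86}{27},\qquad \frac{17}{27},\qquad \frac83\zeta_2-\frac7{27},\qquad -\frac13,\qquad \frac{13}{54}.
$$

Second, the $n_fT_R$ coefficient of the collinear logarithm is the same whether a cone or a quark mass regulates it. When the rate is normalized to the Born width, this coefficient is
$$
U_f-2P=-\frac23\Big[\frac{36-41z+13z^2+2z^3}{6z}-P\,l_1\Big].
$$
This agrees with the mass logarithm in Eq. (10) of [10].

The spectra (18) also determine the two leading towers of logarithms at all higher orders. One solves (22) with the two-loop timelike kernels [17], starting from (21) at $\mu=E_\gamma R$, and inserts the result into (4). The omitted terms in $H_\gamma$, in $H_i$ and in the initial condition contribute at most $a^kL^{k-1}$. All terms $a^kL^{k+1}$ and $a^kL^k$ are therefore fixed. The gluon spectrum (17) first enters at order $a^2L^2$.

### C. Lower bound

Combining (3), (4) and (25), the smallest ratio allowed by the dipole couplings is
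$$
\mathcal R(\delta r)=\frac{\alpha Q^2}{2\pi}\Big\{\int_{z_0}^1dz\,\big[\sigma_0+a(\sigma_2L^2+\sigma_1L)\big]+a\,c+O(a^2)\Big\},\tag{27}
$$
up to powers of the cone angle. The constant $c$ depends on $z_0$, $\varepsilon$ and $n$, but not on $\delta r$. It contains the interference term of (3) and logarithms of $\varepsilon$. We have not computed it.

The constant can be eliminated by comparing two cones. Take a second narrow cone with $\delta r'>\delta r$ and the same $z_0$, $\varepsilon$ and $n$, and let $L'=\ln(2/\delta r')$. The quantity $\mathcal R(\delta r')$ is a ratio of physical rates at a particular value of $b^\gamma$, so it is nonnegative. Hence $\mathcal R(\delta r)\ge\mathcal R(\delta r)-\mathcal R(\delta r')$. For all complex $b^\gamma$ and $b^g\neq0$ this gives
$$
\boxed{\ \frac{\Gamma(t\to q\gamma)}{\Gamma(t\to qg)}\ \ge\ \frac{\alpha Q^2}{2\pi}\,\ln\frac{\delta r'}{\delta r}\int_{z_0}^1dz\,\Big\{P+a\big[\sigma_1+(L+L')\,\sigma_2\big]\Big\}\ }\tag{28}
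$$
up to terms of relative order $a^2$ and powers of the larger cone angle. No term of relative order $a$ is missing at leading power.

The right-hand side of (28) is itself observable. It is the rate of photons that pass the smaller cone and fail the larger one, divided by $\Gamma(t\to qg)$. At leading power that rate is independent of $b^\gamma$.

### D. Numerical analysis

We take $z_0=1/4$, which corresponds to $E_\gamma\gtrsim21.5$ GeV, together with $\alpha=1/137$ and $\alpha_s=0.107$. We drop the $O(\varepsilon)$ terms containing $f_{\rm in}$. The integrals of (26) are listed in Table I.

| $V_F$ | $V_s$ | $U_F$ | $U_1$ | $U_2$ | $U_f$ | $U_s$ |
|---|---|---|---|---|---|---|
| −2.485 | 0.503 | −3.967 | 0.968 | 5.472 | −0.441 | 0.205 |

*Table I. Coefficient functions integrated over $1/4<z<1$.*

Eq. (27) becomes
$$
\mathcal R=5.16\times10^{-4}\,\Big[1.741L-0.268-a\,(0.965L^2+5.29L-c)\Big].\tag{29}
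$$
Table II shows that the new logarithms lower the minimal ratio by 8–10%.

| $\delta r$ | 0.1 | 0.05 | 0.02 |
|---|---|---|---|
| lowest order | 2.55 | 3.18 | 4.00 |
| with the order $a$ logarithms | 2.34 | 2.89 | 3.61 |

*Table II. Values of $10^3\,\mathcal R$. The second row omits $c$, which would shift its three entries equally.*

For $\delta r=0.02$ and $\delta r'=0.1$, the right-hand side of (28) changes from $1.45\times10^{-3}$ at lowest order to $1.27\times10^{-3}$. This value does not depend on $c$.

The previously known quark loop terms are a poor guide to this correction. The usual large-$\beta_0$ replacement $n_f\to n_f-33/2$ in the $U_f$ term would give $+2.5\,aL$ in the bracket of (29). The full single logarithmic term is $-5.29\,aL$.

## V. CONCLUSIONS

We have computed the NLO parton spectra in $t\to qg$. They give the complete narrow cone dependence of the $t\to q\gamma$ rate at order $\alpha\alpha_s^2$, one order beyond existing calculations of this decay, and they fix its next-to-leading logarithms to all orders. The resulting bound (28) includes its first QCD correction and needs no naturalness assumption on the dipole couplings.

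The exact minimum (27) at this order still requires the constant $c$. The same spectra, with the appropriate $n_f$, are the hard functions needed for the collinear terms of $\bar B\to X_s\gamma$ left open in [10].
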